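\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheoremstyle{again}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{again}
\newtheorem{thmn}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\eps}{\varepsilon}

\title{Truthful Active Learning Is Deterministic Active Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An experimenter learns a subject's preferences by adaptively asking him to compare lotteries, and the subject answers so as to maximize his payment. Echenique and Prasad asked what determines the complexity of this kind of learning. We answer their question, up to polynomial factors, for arbitrary classes of expected utility preferences. We require honesty to be optimal, and we count the stakes of the experiment as well as its questions. The cost of incentive compatibility turns out to be the loss of randomization. Any sufficiently accurate deterministic learner can be made truthful with twice as many questions and nearly optimal stakes. Conversely, any truthful mechanism can be derandomized.

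For belief elicitation, and for every preference class that allows a little misspecification, we obtain a characterization by a statistical dimension. It follows that incentives can be exponentially expensive. We exhibit a forecasting problem in which truthfulness requires exponentially many questions or exponentially large stakes, although polynomial resources suffice if it may fail with exponentially small probability.
\end{abstract}

\section{Introduction}

Alice runs an economic experiment and wants to learn the preferences of her subject, Bob. She shows him pairs of outcomes, choosing each pair in the light of his earlier answers, and at the end she pays him. Bob knows the design and will lie if lying pays. How much harder is Alice's problem than it would be with a subject who is always honest?

Echenique and Prasad \cite{EP} introduced this model, and found that in some leading applications the answer is ``not much.'' Their main algorithm learns a belief over $n$ states with about $n^{3/2}$ questions, up to logarithmic factors, and is approximately incentive compatible with high probability. For general preferences they obtain exact incentive compatibility by exhaustive search over a cover of the type space. They ask when the logarithm of the size of the cover can be achieved instead, and whether some analogue of the VC dimension characterizes incentive compatible learning.

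Any answer has to account for the strength of incentives. If Alice ends every experiment with a choice between two copies of the same prize, and pays for that choice, Bob has no reason to lie and no reason to tell the truth. We therefore ask for two things. Honesty must be optimal, and any strategy that costs Bob at most $\gamma$ must lead Alice to an accurate conclusion. Utilities lie in $[0,1]$, so $1/\gamma$ measures the \emph{stakes}: the ratio of the largest prize to the smallest loss that Bob cares about. This is a familiar concern in experimental economics \cite{Harrison} and in the design of scoring rules \cite{LHSW}.

As an illustration, suppose that two candidates contest $m$ districts, and that Bob has a belief about the $2^m$ possible results. For each set of districts, Alice wants a rough estimate of the probability that Bob assigns to the first candidate carrying most of them. If Bob is honest, she can use randomly chosen questions to draw samples from his belief, and polynomially many samples are enough. If Bob is strategic but can submit a complete report, a scoring rule with polynomial stakes is enough. We show that these two solutions cannot be combined into a truthful mechanism.

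The reason is general. When Bob is indifferent between the two outcomes in a question, a truthful mechanism must leave him indifferent between the two futures that his answers open up. When he is close to such a type, a lie costs him little. He may be close to a different type at each question, and may pick that type \emph{after} seeing Alice's random choices. A truthful mechanism must therefore withstand an adversary who adjusts the type as the experiment unfolds, and against that adversary randomness is of little use.

Incentives in non-adaptive experiments are studied in \cite{ACH18,ACH21}. Practical devices for adaptive experiments include fixing the paid decision in advance \cite{Prince} and choosing on the subject's behalf, an idea that \cite{EP} credit to Krajbich. In mechanism design, Fadel and Segal \cite{FS} initiated the study of the communication needed to incentivize a given allocation rule, and exponential separations are now known \cite{DobRon,RSTWZ,RZ}. The closest of these is due to Rubinstein and Zhao \cite{RZ}. They observe that each move in a truthful single-buyer protocol is a halfspace test, and derive lower bounds for revenue maximization by counting protocols. In our problem the questions are halfspace tests even without incentives, and Alice may pay with any outcome she likes, so a different obstruction is needed.

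We borrow several tools. Dughmi and Roughgarden \cite{DR} used random perturbations to turn approximation schemes into exactly truthful mechanisms, and the property of exponential perturbations that we need appears in \cite{MPVX}. Our dimension is a variant of Feldman's statistical dimension \cite{Feldman} for the statistical query model of Kearns \cite{Kearns}. The learners built on it adapt those of \cite{Feldman} and \cite{Dasgupta}. Our contribution is the equivalence between these notions and incentive compatibility. It parallels the equivalence between statistical queries and local differential privacy \cite{KLNRS}.

\subsubsection*{Summary of results}

Call a family of preference environments \emph{polynomially IC learnable} if it has truthful mechanisms whose number of questions and stakes are polynomial in the size of the problem and the inverse of the accuracy. One necessary condition is obvious: polynomial stakes must suffice when Bob can report his entire type. This condition is automatic when Alice can offer both sides of every bet. Our first theorem identifies the only other condition.

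\begin{theorem}[informal]\label{thm:main}
A class of utility functions is polynomially IC learnable if and only if it has scoring rules with polynomial stakes and can be learned from an honest subject by a \emph{deterministic} algorithm with polynomially many questions.
\end{theorem}

The positive direction is a black-box reduction. It turns a learner with $D$ questions into a mechanism with $2D+1$ questions which, as in \cite{EP}, pays Bob his choice on the last one. The converse applies to every randomized mechanism and every payment scheme.

We next look for a dimension. The \emph{statistical dimension} of a class is large when the class contains a population of types that are far from one another, although nearly all of them agree about any single outcome.

\begin{theorem}[informal]\label{thm:robust}
Suppose that the mechanism must also work for subjects whose utilities are inverse-polynomially close to the class. Then a class is polynomially IC learnable if and only if its statistical dimension, the logarithm of its covering number, and the stakes of its best scoring rule are all polynomial.
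\end{theorem}

For beliefs, the main application in \cite{EP}, no allowance for misspecification is needed and the dimension alone decides the matter.

\begin{theorem}[informal]\label{thm:beliefs}
Let $F$ be a family of events on $n$ states. The probabilities of the events in $F$ can be truthfully elicited with questions and stakes polynomial in $\log(n|F|)$ and $1/\eps$ if and only if the statistical dimension of $F$ is polynomial in the same quantities.
\end{theorem}

Thus an honest subject gives Alice samples from his belief, while a strategic subject gives her only the power of statistical queries. The election example separates the two.

\begin{theorem}[informal]\label{thm:sep}
Every truthful mechanism for the election with $m$ districts needs $2^{\Omega(m)}$ questions or stakes $2^{\Omega(m)}$. If honesty may fail to be optimal with probability $\nu$, then $\operatorname{poly}(m)\log(2/\nu)$ questions and stakes $\operatorname{poly}(m)$ suffice.
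\end{theorem}

\section{Example: Sampling from a belief}\label{sec:example}

The conflict between randomization and honesty is visible with two states. Bob thinks that it will rain with probability $0.6$. Alice draws $t$ uniformly from $[0,1]$ and asks whether he would rather win a prize if it rains, or win it with probability $t$. She records ``rain'' if he takes the bet and ``dry'' otherwise. When Bob is honest, the record is a sample from his belief.

With $n$ numbered states she can do the same thing with $\lceil\log_2 n\rceil$ questions. She searches for the first $i$ such that Bob gives the event $\{1,\dots,i\}$ probability at least $t$. About $\eps^{-2}\log|F|$ samples then estimate all the events in a family $F$ to within $\eps$.

Alice must now decide how to pay. Suppose that she bets on Bob's behalf according to her estimate, and that in the two-state example she takes a single sample and draws $t=0.8$. The honest answer earns Bob a bet on dry weather, worth $0.4$. A lie earns him a bet on rain, worth $0.6$. More samples make a misleading draw rarer, but when one occurs Bob still wants to lie.

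She could instead pay only with the bets that appear in her questions. But the uniform belief on the even states and the uniform belief on the odd states differ by $O(1/n)$ on every event $\{1,\dots,i\}$. In a truthful mechanism with such payments, either could impersonate the other at a cost of $O(1/n)$. The first scheme is manipulable, and the second needs stakes of order $n$. Section~\ref{sec:sep} shows that no cleverer design escapes a dilemma of this kind.

\section{General Preference Environments}

\subsection{The model}

There is a finite set $X$ of alternatives, containing a best prize $\top$ and a worst prize $\bot$. The outcome space $\mathcal O$ consists of the lotteries over $X$. A type $\theta\in\Theta$ has utilities $u(\theta,x)\in[0,1]$, with $u(\theta,\top)=1$ and $u(\theta,\bot)=0$, and evaluates lotteries by expected utility. We write $[t]$ for the lottery that gives $\top$ with probability $t$ and $\bot$ otherwise. Comparisons with these lotteries determine any one utility to within $\eta$ in $\lceil\log_2(1/\eta)\rceil$ questions.

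The \emph{utility distance} is
\[
\rho(\theta,\theta')=\max_{x\in X}|u(\theta,x)-u(\theta',x)|,
\]
and $N(\eta)$ is the least size of a subset of $\Theta$ that is an $\eta$-cover under $\rho$. Alice measures her error by a pseudometric $d$ on $\Theta$, which may or may not be $\rho$.

A \emph{question} is a pair $(o,o')$ of outcomes. The honest strategy $\hat\theta$ chooses $o$ exactly when $u(\theta,o)\ge u(\theta,o')$. For a history $h$ of questions and answers, $\Theta_h$ is the set of types whose honest answers are those in $h$. Following \cite{EP}, a \emph{strategy} may be randomized and may depend on the history, but must keep $\Theta_h$ nonempty. This restriction only strengthens our lower bounds, and the mechanisms that we construct do not rely on it.

A \emph{mechanism} with $Q\ge1$ questions draws each question from a finitely supported distribution that depends on the history. After $Q$ answers it draws, in the same way, a hypothesis in $\Theta$ and a payment in $\mathcal O$.\footnote{Coins that Alice hides from Bob are covered, by conditioning on the history. Short runs are padded with questions $(o,o)$. Finite supports serve, in Lemma~\ref{lem:imitate}, to pass from optimality at the start to optimality at every history. With continuous randomization one would impose the latter directly.} Let $U(\theta,\sigma)$ be the expected utility of type $\theta$ under strategy $\sigma$. We call $\sigma$ \emph{$\gamma$-optimal} for $\theta$ if $U(\theta,\sigma)\ge U(\theta,\hat\theta)-\gamma$. Accuracies, powers and gaps lie in $(0,1]$ throughout.

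\begin{definition}
A mechanism is \emph{truthful} if $U(\theta,\hat\theta)\ge U(\theta,\sigma)$ for all $\theta$ and $\sigma$. It has \emph{power $\gamma$ at accuracy $\eps$} if, for every $\theta$, every strategy that is $\gamma$-optimal for $\theta$ yields a hypothesis within $d$-distance $\eps$ of $\theta$ with probability at least $2/3$. An \emph{$(\eps,\gamma)$-mechanism} is a mechanism with both properties.
\end{definition}

We compare such mechanisms with two benchmarks. The first ignores incentives: $D_d(\eps)$ is the least number of questions with which a deterministic algorithm, given honest answers, always finds a type within $d$-distance $\eps$ of the truth. The second ignores the number of questions. A \emph{scoring rule with gap $g$ at scale $\eps$} is a map $s:\Theta\to\mathcal O$ such that
\[
u(\theta,s(\theta))\ge u(\theta,s(\theta'))+g\qquad\text{whenever } d(\theta,\theta')>\eps .
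\]
Let $\Gamma(\eps)$ be the supremum of such gaps. Adding the inequalities for $\theta$ and for $\theta'$ shows that, when such a rule exists,
\begin{equation}\label{eq:close}
\rho(\theta,\theta')<g\quad\Longrightarrow\quad d(\theta,\theta')\le\eps .
\end{equation}

For a family of environments indexed by a size $m$, a quantity is \emph{polynomial} if it is bounded by a polynomial in $m$ and $1/\eps$. The family is \emph{polynomially IC learnable} if for all $m$ and $\eps$ it has an $(\eps,\gamma)$-mechanism with $Q$ and $1/\gamma$ polynomial.

\begin{lemma}\label{lem:basic}
Suppose that there is an $(\eps,\gamma)$-mechanism with $Q$ questions.
\begin{enumerate}
\item[(i)] If one strategy is $\gamma$-optimal for both $\theta$ and $\theta'$, then $d(\theta,\theta')\le2\eps$.
\item[(ii)] There is a scoring rule with gap $\gamma$ at scale $2\eps$.
\item[(iii)] A set of types with pairwise $d$-distances above $2\eps$ has at most $2^{Q+1}$ elements. In particular $N(2\eps)\le2^{Q+1}$ when $d=\rho$.
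\end{enumerate}
\end{lemma}

\begin{proof}
For (i), with positive probability the hypothesis is within $\eps$ of both types. For (ii), let $s(\theta)$ be the compound lottery paid under $\hat\theta$. If $d(\theta,\theta')>2\eps$, then (i) shows that the honest strategy of $\theta'$ is not $\gamma$-optimal for $\theta$. For (iii), fix all of Alice's coins. At most $2^Q$ hypotheses can then be output, and each is within $\eps$ of at most one member of the set. Averaging over the coins bounds two thirds of the size of the set by $2^Q$. A maximal such set is a $2\eps$-cover.
\end{proof}

\subsection{From deterministic learners to truthful mechanisms}\label{sec:upper}

A mechanism is truthful if it always pays from a fixed menu and always gives an honest subject his favorite item. An approximate learner cannot do this by itself, since exponentially many items may be nearly tied. We add small bonuses to the items so that only a few are ever nearly tied, and we let Bob choose among those few.

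\begin{definition}
An \emph{$(\eps,g)$-menu} is a list of outcomes $p_1,\dots,p_M$ with labels $\theta_1,\dots,\theta_M\in\Theta$ such that $u(\theta,p_j)\le\max_i u(\theta,p_i)-g$ whenever $\theta\in\Theta$ and $d(\theta,\theta_j)>\eps$.
\end{definition}

The next lemma is the exponential shift argument of \cite{MPVX} followed by a union bound.

\begin{lemma}\label{lem:bonus}
Let $E\subset\RR^M$ have at most $2^D$ elements, where $D$ is an integer, and let $w>0$. There are $r_1,\dots,r_M\in[0,w\log_2(4M)]$ such that for every $e\in E$ the \emph{shortlist}
\[
S(e)=\{j: e_j+r_j\ge\max_i(e_i+r_i)-w\}
\]
has at most $D+1$ elements.
\end{lemma}

\begin{proof}
Draw the $r_j$ independently with $\Pr[r_j>t]=2^{-t/w}$ for $t\ge0$. With probability at least $3/4$ all lie in the stated interval. Fix $e$, put $k=D+1$, and assume $M>k$. Condition on the set $J$ of the $k$ indices with the largest values $e_j+r_j$, and on all the values outside $J$. Let $z$ be the largest value outside $J$. The values in $J$ are now independent, each conditioned only on exceeding $z$. By memorylessness, each is at most $z+w$ with probability at most $1/2$. If $|S(e)|>k$ then all of them are at most $z+w$. Hence $\Pr[|S(e)|>k]\le2^{-k}$, and the sum of these probabilities over $E$ is at most $1/2$.
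\end{proof}

\begin{proposition}\label{prop:reduce}
Fix an $(\eps,g)$-menu of size $M$ and let $\eta=g/(4\log_2(4M))$. Suppose that a deterministic algorithm with $D$ questions, given honest answers, estimates every $u(\theta,p_j)$ to within $\eta$. Then there is a deterministic $(\eps,g/9)$-mechanism with at most $2D+1$ questions.
\end{proposition}

\begin{proof}
Let $E$ be the set of vectors of estimates that the algorithm can output. Lemma~\ref{lem:bonus} with $w=2\eta$ gives bonuses $r_j\in[0,g/2]$. Put $o_j=\frac23p_j+\frac13[2r_j]$, so that $u(\theta,o_j)=\frac23(u(\theta,p_j)+r_j)$. The mechanism is as follows.
\begin{enumerate}
\item Run the algorithm and obtain $e\in E$.
\item Go through the outcomes $o_j$ with $j\in S(e)$, asking Bob to compare each with the winner so far. If there is only one, offer it against itself.
\item If $o_j$ is chosen on the last question, pay $o_j$ and output $\theta_j$.
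\end{enumerate}
There are at most $2D+1$ questions. Suppose that Bob is honest and that $o_j$ is his favorite among $o_1,\dots,o_M$. For every $i$,
\[
e_j+r_j\ge u(\theta,p_j)+r_j-\eta\ge u(\theta,p_i)+r_i-\eta\ge e_i+r_i-2\eta .
\]
So $j\in S(e)$, and Bob receives $\max_iu(\theta,o_i)$. No strategy can give him more, so the mechanism is truthful. An item whose label is farther than $\eps$ from $\theta$ is worse than the favorite by at least $\frac23(g-g/2)=g/3$. A $(g/9)$-optimal strategy therefore ends at such an item with probability at most $1/3$.
\end{proof}

Good menus always exist when Alice can offer both sides of a bet. Say that $F\subseteq X$ is \emph{closed under complements} if each $f\in F$ has a partner $\bar f\in F$ with $u(\theta,\bar f)=1-u(\theta,f)$ for all $\theta$. Write $d_F(\theta,\theta')=\max_{f\in F}|u(\theta,f)-u(\theta',f)|$. The following menu lets Bob trade with Hanson's logarithmic market maker \cite{Hanson}, at a fee for each trade.

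\begin{lemma}\label{lem:market}
Let $F$ be closed under complements. Let $\omega_1,\dots,\omega_n$ be types such that every type's utility is within $\eps/8$, on $F$, of a convex combination of theirs. Put $T=\lceil8\eps^{-2}\ln n\rceil+1$. For $d=d_F$ there is an $(\eps,\eps/(24T))$-menu consisting of at most $(|F|+1)^T$ lotteries over $F\cup\{\top,\bot\}$.
\end{lemma}

\begin{proof}
A \emph{portfolio} is a multiset $y$ of at most $T$ elements of $F$. Its value is $y(\theta)=\sum_{f\in y}u(\theta,f)$, its price is
\[
C(y)=\frac1\eps\ln\Big(\frac1n\sum_ie^{\eps y(\omega_i)}\Big)+\frac{\eps|y|}4\in[0,2T],
\]
and its profit is $\Pi(\theta,y)=y(\theta)-C(y)$. Its \emph{quote} $q_y(f)$ is the average of the $u(\omega_i,f)$ with weights proportional to $e^{\eps y(\omega_i)}$. Label $y$ with a type whose utilities on $F$ are within $\eps/2$ of $q_y$, if there is one, and arbitrarily otherwise.

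Suppose that $\theta$ is farther than $\eps$ from the label of $y$. Then $\theta$ is not within $\eps/2$ of $q_y$. By closure under complements, some $f\in F$ has $u(\theta,f)>q_y(f)+\eps/2$. If $|y|<T$, Hoeffding's lemma gives $C(y+f)-C(y)\le q_y(f)+\eps/8+\eps/4$, so adding $f$ raises the profit by at least $\eps/8$. If $|y|=T$, then
\[
y(\theta)\le\max_iy(\omega_i)+\frac{\eps T}8
\qquad\text{and}\qquad
C(y)\ge\max_iy(\omega_i)-\frac{\ln n}{\eps}+\frac{\eps T}4 .
\]
So $\Pi(\theta,y)\le-\eps/8$, whereas the empty portfolio has profit $0$. In both cases $y$ falls short of the best portfolio by at least $\eps/8$.

Let the lottery $p_y$ give probability $1/(3T)$ to each element of $y$, probability $(2T-C(y))/(3T)$ to $\top$, and the rest to $\bot$. Then $u(\theta,p_y)=\frac23+\Pi(\theta,y)/(3T)$, so these lotteries form the required menu.
\end{proof}

Giving each type its favorite item from an $(\eps,g)$-menu is a scoring rule with gap $g$ at scale $2\eps$. So if $d=\rho$ and $X$ is closed under complements, taking the $\omega_i$ to be a cover yields
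\begin{equation}\label{eq:gap}
1/\Gamma(2\eps)=O\big(\eps^{-3}\log(2N(\eps/8))\big).
\end{equation}

\subsection{From truthful mechanisms to deterministic learners}

All our lower bounds rest on the next lemma. It says that a strategy costs Bob little if its answers can be explained, after the fact, by a type close to his own. The explaining type may depend on Alice's coins.

\begin{lemma}\label{lem:imitate}
Fix a truthful mechanism with $Q$ questions. Let $\sigma$ be a strategy, and let $h$ be the random final history under $\sigma$. For every type $\theta$,
\[
U(\theta,\hat\theta)-U(\theta,\sigma)\le2Q\,\E_h\big[\rho(\theta,\Theta_h)\big].
\]
\end{lemma}

\begin{proof}
For a history $h'$, let $V_{h'}(\theta)$ be the largest expected utility that $\theta$ can obtain from $h'$ onward. The available continuation strategies do not depend on the type, and each of them produces a lottery. Hence $V_{h'}$ is $1$-Lipschitz with respect to $\rho$. Before the last round is over, we also have
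\begin{equation}\label{eq:bellman}
V_{h'}(\theta)=\E_q\max_bV_{h'qb}(\theta),
\end{equation}
where $q$ is the next question and $b$ ranges over the answers with $\Theta_{h'qb}\neq\emptyset$.

Consider a run under $\sigma$. Let $q_t$ be its $t$th question and $h_t$ its history after $t$ answers. Take any $\theta'\in\Theta_h$. When honest, $\theta'$ reaches $h_{t-1}$ and is asked $q_t$ with positive probability, and he then gives the answer recorded in $h_t$. It follows that
\[
V_{h_t}(\theta')=\max_bV_{h_{t-1}q_tb}(\theta').
\]
Otherwise $\theta'$ would gain strictly by playing optimally from that point on and honestly everywhere else. Apply the Lipschitz property to both sides and take the infimum over $\theta'\in\Theta_h$:
\[
\max_bV_{h_{t-1}q_tb}(\theta)-V_{h_t}(\theta)\le2\rho(\theta,\Theta_h).
\]
By \eqref{eq:bellman}, the expectation of the left side is $\E V_{h_{t-1}}(\theta)-\E V_{h_t}(\theta)$. Sum over $t$, and use $V_{h_0}(\theta)=U(\theta,\hat\theta)$ and $\E V_{h_Q}(\theta)=U(\theta,\sigma)$.\footnote{The summation is the performance difference identity of \cite{KL}.}
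\end{proof}

If the honest answer is only within $\tau$ of optimal at each history, the same proof gives the bound with an extra term $Q\tau$. Our lower bounds therefore persist, up to constants, for $\tau\le\gamma/(2Q)$. This covers the $(\tau,0)$-incentive compatible mechanisms of \cite{EP} that have power $\gamma$.

\begin{thmn}[\ref{thm:main}]
Fix any environment and any pseudometric $d$.
\begin{enumerate}
\item[(a)] If there is a scoring rule with gap $g$ at scale $\eps$, then there is a deterministic $(2\eps,g/18)$-mechanism with at most $2D_\rho(\eta)+1$ questions, where $\eta=g/(8\log_2(4N(g/4)))$.
\item[(b)] If there is an $(\eps,\gamma)$-mechanism with $Q$ questions, then $\Gamma(2\eps)\ge\gamma$ and
\[
D_d(6\eps)\le Q\left\lceil\frac{2\ln N(\eta)}{\eta}\right\rceil,\qquad\text{where }\eta=\frac\gamma{4Q}.
\]
\item[(c)] A family with $d=\rho$ is polynomially IC learnable if and only if $D_\rho(\eps)$ and $1/\Gamma(\eps)$ are polynomial. If the alternatives are closed under complements, the condition on $\Gamma$ can be dropped.
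\end{enumerate}
\end{thmn}

\begin{proof}
(a) Let $s$ be the rule and let $\theta_1,\dots,\theta_M$ be a $(g/4)$-cover with $M=N(g/4)$. We claim that the outcomes $s(\theta_j)$, labeled $\theta_j$, form a $(2\eps,g/2)$-menu. Given $\theta$, choose $i$ with $\rho(\theta,\theta_i)\le g/4$. By \eqref{eq:close}, $d(\theta,\theta_i)\le\eps$. If $d(\theta,\theta_j)>2\eps$, then $d(\theta_i,\theta_j)>\eps$. So $\theta_i$ prefers $s(\theta_i)$ to $s(\theta_j)$ by at least $g$, and $\theta$ does so by at least $g/2$. Now apply Proposition~\ref{prop:reduce}.

(b) The bound on $\Gamma$ is Lemma~\ref{lem:basic}(ii). Let $K$ be a smallest $\eta$-cover. Call a pair $\{c,c'\}\subseteq K$ \emph{far} if $d(c,c')>2\eps$. Say that it \emph{survives} a history $h$ if $\Theta_h$ is nonempty and both $\rho(c,\Theta_h)$ and $\rho(c',\Theta_h)$ are at most $\eta$.

For a nonempty set $P$ of far pairs, consider the following game. In each of $Q$ rounds, a questioner picks any question and a responder picks an answer. The responder wins if at least $(1-\eta)|P|$ pairs of $P$ survive the resulting history. The game has perfect information and finite length, so one of the players has a deterministic winning strategy.

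Suppose that the responder has a winning strategy $\sigma$. Some pair survives every play of $\sigma$, so $\sigma$ keeps $\Theta_h$ nonempty and is a strategy in our sense. Play it against the mechanism. By averaging over $P$, some fixed pair $\{c,c'\}$ survives with probability at least $1-\eta$. As $\rho\le1$, both $\E\rho(c,\Theta_h)$ and $\E\rho(c',\Theta_h)$ are at most $2\eta$. Since $4Q\eta=\gamma$, Lemma~\ref{lem:imitate} shows that $\sigma$ is $\gamma$-optimal for both $c$ and $c'$. This contradicts Lemma~\ref{lem:basic}(i).

So the questioner wins for every $P$, and we obtain a deterministic learner.
\begin{enumerate}
\item Let $P$ be the set of all far pairs.
\item While $P\ne\emptyset$, ask the $Q$ questions of the winning strategy for $P$, and delete the pairs that do not survive these $Q$ answers.
\item Output any type that is consistent with all the answers.
\end{enumerate}
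Initially $|P|<N(\eta)^2$, and each pass deletes at least an $\eta$ fraction of $P$. This gives the stated number of questions. The true type and the output are within $\eta$ of some $c,c'\in K$ under $\rho$. If $\{c,c'\}$ were far it would never have been deleted, so $d(c,c')\le2\eps$. Since $\eta<\gamma$, Lemma~\ref{lem:basic}(ii) and \eqref{eq:close} put the two types within $d$-distance $2\eps$ of $c$ and $c'$ respectively. The error is at most $6\eps$.

(c) If the family is polynomially IC learnable, then $\log N(\eps)$ is polynomial by Lemma~\ref{lem:basic}(iii), and (b) applies. Conversely, the outputs of a deterministic learner form a cover, so $\log_2N(\eps)\le D_\rho(\eps)$, and (a) applies. The last assertion follows from \eqref{eq:gap}.
\end{proof}

Parts (a) and (b) also show that saving questions need not weaken incentives. If an experiment of any length has power $\gamma$ at accuracy $\eps$, the reduction attains power $\gamma/18$ at accuracy $4\eps$.

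\subsection{A dimension for incentive compatible learning}

The quantity $D_d$ is defined through adaptive algorithms. We now turn to one that, like the VC dimension, refers only to finite configurations of types.

\begin{definition}
A finitely supported distribution $\pi$ on $\Theta$ is \emph{$\eps$-spread} if every closed $d$-ball of radius $\eps$ around a point of its support has mass at most $1/2$. Its \emph{disagreement} is
\[
\dis(\pi)=\max_{x\in X}\E_{\theta\sim\pi}\big|u(\theta,x)-\E_{\theta'\sim\pi}u(\theta',x)\big| .
\]
The \emph{statistical dimension} $\sd(\eps)$ is the supremum of $1/\dis(\pi)$ over all $\eps$-spread $\pi$, or $1$ if there are none.
\end{definition}

By convexity, the maximum is unchanged if it is taken over all lotteries.

\begin{lemma}\label{lem:spread}
Fix an $(\eps,\gamma)$-mechanism with $Q$ questions, a $2\eps$-spread distribution $\pi$, and a strategy $\sigma$. Some final history $h$ that occurs under $\sigma$ has $\E_{\theta\sim\pi}\rho(\theta,\Theta_h)\ge\gamma/(4Q)$.
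\end{lemma}

\begin{proof}
Otherwise, by Markov's inequality, the types with $2Q\,\E_h\rho(\theta,\Theta_h)\le\gamma$ have mass above $1/2$. By Lemmas~\ref{lem:imitate} and~\ref{lem:basic}(i) they are all within $2\eps$ of one another, so $\pi$ is not $2\eps$-spread.
\end{proof}

In a perfectly specified class, arbitrarily small differences in utility can be exploited. Suppose that each of $n$ types values one of $n$ goods at $1$ and the others at $0$. The dimension is of order $n$, yet lotteries over the goods identify the type with $O(\log n)$ questions. This design breaks down if Bob's values are slightly off.

Accordingly, let $\Theta^\kappa$ be the set of all utility functions $v:X\to[0,1]$, with $v(\top)=1$ and $v(\bot)=0$, that are within $\rho$-distance $\kappa$ of some type in $\Theta$. A family is \emph{robustly IC learnable} if for all $m$ and $\eps$ some $\Theta^\kappa$ has an $(\eps,\gamma)$-mechanism with $Q$, $1/\gamma$ and $1/\kappa$ polynomial. Below, $\sd$, $N$ and $\Gamma$ refer to $\Theta$ itself.

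\begin{thmn}[\ref{thm:robust}]
Let $d=\rho$.
\begin{enumerate}
\item[(a)] If $\Theta^\kappa$ has an $(\eps,\gamma)$-mechanism with $Q$ questions, then $\sd(2\eps)\le8Q^2/(\gamma b)$, where $b=\min\{\kappa/2,\gamma/(16Q)\}$.
\item[(b)] If $k\ge\max\{\sd(\eps/4),1/\eps\}$ and $\kappa\le1/(16k)$, then $\Theta^\kappa$ can be learned deterministically to accuracy $\eps$ with $O\big(k\log(2k)\log(2N(\frac1{16k}))\big)$ questions.
\item[(c)] A family is robustly IC learnable if and only if $\sd(\eps)$, $\log N(\eps)$ and $1/\Gamma(\eps)$ are polynomial.
\end{enumerate}
\end{thmn}

We use Auerbach's lemma: every $r$-dimensional normed space has a basis $w_1,\dots,w_r$ of unit vectors such that $w=\sum_ic_iw_i$ implies $|c_i|\le\|w\|$ for all $i$.

\begin{proof}
(a) Identify types with their utility vectors on $X'=X\setminus\{\top,\bot\}$. For such a vector $v$, let $v^\circ=(1-2b)v+b\one$. It has entries in $[b,1-b]$ and is within $b$ of $v$. Let $\pi$ be a $2\eps$-spread distribution on $\Theta$, with mean $\mu$. Let $\sigma$ answer as $\mu^\circ$ would, unless this leaves no consistent type in $\Theta^\kappa$, in which case it gives the other answer.

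Fix a final history $h$ of $\sigma$. Let $W\subseteq\ell_1(X')$ be spanned by the restrictions to $X'$ of the differences $o-o'$ of its questions. Let $w_1,\dots,w_r$, with $r\le Q$, be an Auerbach basis of $W$, and put
\[
z(\theta)=\sum_i|w_i\cdot(\theta^\circ-\mu^\circ)| .
\]
Then $\E_\pi z\le Q\dis(\pi)$. The functional $w\mapsto w\cdot(\theta^\circ-\mu^\circ)$ has norm at most $z(\theta)$ on $W$. By the Hahn--Banach theorem it is represented by a vector $e$ with $\|e\|_\infty\le z(\theta)$.

Suppose that $z(\theta)\le b$. Then $v=\theta^\circ-e$ has entries in $[0,1]$ and is within $2b\le\kappa$ of $\theta$, so $v\in\Theta^\kappa$. It answers every question in $h$ as $\mu^\circ$ does. By induction on the rounds, $\sigma$ never departed from the answers of $\mu^\circ$, and so $v\in\Theta^\kappa_h$. Since $\rho\le1$, we get $\rho(\theta,\Theta_h^\kappa)\le2b+z(\theta)/b$ whether or not $z(\theta)\le b$. Lemma~\ref{lem:spread} now gives
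\[
\frac\gamma{4Q}\le\frac\gamma{8Q}+\frac{Q\dis(\pi)}b,
\]
which is the claim.

(b) We use the splitting method of \cite{Dasgupta}. Start with a smallest $\frac1{16k}$-cover of $\Theta$ as the set of candidates. Some candidate $c^*$ is within $\frac1{8k}$ of the true utility $v$. While some pairs of candidates are at distance above $\eps/2$, let $\pi$ be the law of a random endpoint of a uniformly random such pair. It is $(\eps/4)$-spread, so some $x$ has mean absolute deviation at least $1/k$ under $\pi$. For every $t\in[0,1]$ we then have $\E_\pi|u(c,x)-t|\ge\frac1{2k}$, and hence
\[
\Pr_{c\sim\pi}\Big[|u(c,x)-t|>\tfrac1{4k}\Big]\ge\tfrac1{4k}.
\]
Find $t$ within $\frac1{8k}$ of $v(x)$, and discard the candidates with $|u(c,x)-t|>\frac1{4k}$. This keeps $c^*$ and removes at least a $\frac1{4k}$ fraction of the pairs. After $O(k\log(2N(\frac1{16k})))$ steps no pair is left, and any remaining candidate is within $\eps/2+\frac1{8k}\le\eps$ of $v$.

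(c) Necessity follows from (a) and from Lemma~\ref{lem:basic}(ii) and (iii), whose scoring rule and packing bound restrict from $\Theta^\kappa$ to $\Theta$. For sufficiency, take a scoring rule $s$ for $\Theta$ with gap $g\le\eps$ at scale $\eps$, where $1/g$ is polynomial. Take a smallest $(g/8)$-cover $\{\theta_j\}$ of $\Theta$. If $\kappa\le g/8$, every $v\in\Theta^\kappa$ is within $g/4\le\eps$ of some $\theta_i$. As in the proof of Theorem~\ref{thm:main}(a), the $s(\theta_j)$ then form a $(2\eps,g/2)$-menu for $\Theta^\kappa$. For a small enough inverse-polynomial $\kappa$, part (b) supplies the estimates that Proposition~\ref{prop:reduce} requires.
\end{proof}

\section{Beliefs over Many States}

There are now $n\ge2$ states, and a type is a belief $\alpha$ in the simplex $\Delta_n$. The alternatives are the bets on events $A$, with $u(\alpha,A)=\alpha(A)$. A lottery over bets amounts to a vector $x\in[0,1]^n$ of rewards, worth $\alpha\cdot x$, and every such vector arises in this way. The distance $\rho$ is total variation.

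Alice wants the probabilities of the events in a nonempty family $F$, which we may take to be closed under complements. So $d=d_F$. She may use any bets at all in her questions and payments. The problem studied in \cite{EP} is the case in which $F$ contains every event. Put $L=\ln(n|F|)$.

\subsection{The dimension characterizes belief elicitation}

In Theorem~\ref{thm:robust} we moved a type freely in order to explain a history. A belief must stay nonnegative, and a question can exploit this by probing very unlikely events with great precision. The next lemma shows that a truncation argument overcomes the difficulty.

\begin{lemma}\label{lem:repair}
Let $\pi$ be a finitely supported distribution on $\Delta_n$ with mean $\mu$. Let $h$ consist of $Q\ge1$ questions and the honest answers of $\mu$. Then
\[
\E_{\alpha\sim\pi}\rho(\alpha,\Theta_h)\le6Q\sqrt{\dis(\pi)}.
\]
\end{lemma}

\begin{proof}
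We may assume that $\dis(\pi)>0$, since otherwise $\pi$ is concentrated on $\mu$. Discard the states with $\mu_i=0$, which are null for every belief in the support of $\pi$. Let $W$ be spanned by $\one$ and the differences of the reward vectors in the questions. It has dimension $r\le2Q$. The set $K$ of beliefs $\beta$ with $\beta\cdot w=\mu\cdot w$ for all $w\in W$ contains $\mu$ and is contained in $\Theta_h$.

Give $W$ the norm $\|w\|=\mu\cdot|w|$, and take an Auerbach basis $w_1,\dots,w_r$. For $t>0$, let $B$ be the set of states at which $\sum_i|w_i|>t$. By Markov's inequality $\mu(B)\le r/t$. The truncated vectors $\bar w_i=w_i\one_{B^c}$ have entries in $[-t,t]$, so
\[
\E_\pi|(\alpha-\mu)\cdot\bar w_i|\le2t\dis(\pi).
\]

Fix $\alpha$ in the support of $\pi$. The minimax theorem and linear programming duality give
\[
\rho(\alpha,K)=\max_{f\in[0,1]^n}\Big(\alpha\cdot f-\max_{\beta\in K}\beta\cdot f\Big)
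=\max_{f\in[0,1]^n}\ \max_{w\in W,\ w\ge f}(\alpha\cdot f-\mu\cdot w).
\]
Take optimal $f$ and $w$. Since $w\ge0$ and the optimum is nonnegative, $\|w\|=\mu\cdot w\le1$. The coefficients of $w$ in the basis therefore lie in $[-1,1]$. Use $f\le1$ and $w\ge0$ on $B$, and $f\le w$ off $B$, to get
\[
\rho(\alpha,K)\le\alpha(B)+(\alpha-\mu)\cdot(w\one_{B^c})\le\alpha(B)+\sum_i|(\alpha-\mu)\cdot\bar w_i| .
\]
Neither $B$ nor the $\bar w_i$ depend on $\alpha$. So the expectation under $\pi$ is at most $r/t+2rt\dis(\pi)$. Choosing $t=(2\dis(\pi))^{-1/2}$ makes this $2r\sqrt{2\dis(\pi)}\le6Q\sqrt{\dis(\pi)}$.
\end{proof}

For the upper bound we cannot use a cover in total variation, whose logarithm is of order $n$. We follow instead the multiplicative weights method of \cite{Feldman}.

\begin{lemma}\label{lem:learn}
If $k=\sd(\eps/3)$, then $D_{d_F}(\eps)=O(k^4L^2\log(2k))$.
\end{lemma}

\begin{proof}
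Fix a belief $\mu$. For $f\in F$ let $Z_f=\{\alpha:\alpha(f)\ge\mu(f)+\eps\}$. The union $Z$ of these sets is $\{\alpha:d_F(\alpha,\mu)\ge\eps\}$. We first show that there are $J=O(k^2L)$ \emph{test events} $A_1,\dots,A_J$, depending on $\mu$, such that
\begin{equation}\label{eq:test}
\max_j|\alpha(A_j)-\mu(A_j)|\ge\tfrac1{2k}\qquad\text{for all }\alpha\in Z.
\end{equation}

Assume $Z\neq\emptyset$. For any finitely supported $\pi$ on $Z$, the mixture $\pi'=\frac12\pi+\frac12\delta_\mu$ is $(\eps/3)$-spread. Mean absolute deviation about the mean is at most twice that about any other point, so
\[
\tfrac1k\le\dis(\pi')\le\max_A\E_\pi|\alpha(A)-\mu(A)| .
\]
By the minimax theorem there is a distribution $\lambda$ on events with $\E_{A\sim\lambda}|\alpha(A)-\mu(A)|\ge1/k$ for all $\alpha\in Z$. Each $Z_f$ is convex and compact. A second application of the minimax theorem gives numbers $s_f(A)\in[-1,1]$ with
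\[
\E_{A\sim\lambda}\big[s_f(A)(\alpha(A)-\mu(A))\big]\ge\tfrac1k\qquad\text{for all }\alpha\in Z_f .
\]
Draw $J=\lfloor8k^2L\rfloor+1$ events independently from $\lambda$. For each $f$ and each state $i$, the variable $s_f(A)(\one_A(i)-\mu(A))$ lies in $[-1,1]$. By Hoeffding's inequality, its sample mean falls more than $\frac1{2k}$ below its expectation with probability at most $e^{-J/(8k^2)}<1/(n|F|)$. So there is a sample in which this happens for no pair $(f,i)$. For $\alpha\in Z_f$, averaging over $i\sim\alpha$ gives \eqref{eq:test}.

The learner starts from the uniform $\mu$ and repeats the following steps.
\begin{enumerate}
\item Estimate $\alpha(A_j)$ to within $\frac1{8k}$ for each test event of $\mu$.
\item If every estimate is within $\frac1{4k}$ of $\mu(A_j)$, output $\mu$.
\item Otherwise some test event or its complement, call it $A$, is known to satisfy $\alpha(A)\ge\mu(A)+\frac1{8k}$. Multiply $\mu$ by $e^{1/(2k)}$ on $A$ and renormalize.
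\end{enumerate}
By \eqref{eq:test}, the output is within $\eps$ of $\alpha$. By Hoeffding's lemma, each update lowers the relative entropy of $\alpha$ with respect to $\mu$ by at least $\frac1{2k}\cdot\frac1{8k}-\frac18(\frac1{2k})^2=\frac1{32k^2}$. The relative entropy starts at no more than $\ln n$, so there are at most $32k^2\ln n$ updates. Each pass uses $O(J\log(2k))$ questions.
\end{proof}

\begin{thmn}[\ref{thm:beliefs}]
There is an absolute constant $c>0$ such that the following hold for every $F$ and $\eps$.
\begin{enumerate}
\item[(a)] Every $(\eps,\gamma)$-mechanism with $Q$ questions satisfies $\sd(2\eps)\le576\,Q^4/\gamma^2$.
\item[(b)] There is a deterministic $(\eps,c\eps^3/L)$-mechanism with $O\big(L^2\sd(c\eps^5/L^3)^5\big)$ questions.
\end{enumerate}
\end{thmn}

\begin{proof}
(a) Let $\pi$ be $2\eps$-spread with mean $\mu$. Lemma~\ref{lem:spread} with $\sigma=\hat\mu$, together with Lemma~\ref{lem:repair}, gives $\gamma/(4Q)\le6Q\sqrt{\dis(\pi)}$.

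(b) Apply Lemma~\ref{lem:market} with the $n$ point masses as the $\omega_i$. This gives an $(\eps,g)$-menu with $g=\Omega(\eps^3/L)$ and $\log M=O(L^2/\eps^2)$. Its items are lotteries over $F\cup\{\top,\bot\}$, so a belief within $d_F$-distance $\eta$ of $\alpha$ estimates all their values to within $\eta$. Proposition~\ref{prop:reduce} asks for an accuracy $\eta=\Omega(\eps^5/L^3)$, and Lemma~\ref{lem:learn} provides it.
\end{proof}

\subsection{An exponential price of incentive compatibility}\label{sec:sep}

We return to the election. The states are the vectors $\omega\in\{-1,1\}^m$, where $m\ge2$, so $n=2^m$. For each set $S$ of an odd number of districts, let $A_S$ be the event $\sum_{i\in S}\omega_i>0$. Let $F$ consist of these events and their complements.

\begin{thmn}[\ref{thm:sep}]
Let $\eps=1/(6\sqrt m)$.
\begin{enumerate}
\item[(a)] Every $(\eps,\gamma)$-mechanism asks at least $\frac15\sqrt\gamma\,2^{m/8}$ questions.
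\item[(b)] For every $\nu\in(0,1)$ there is a mechanism with $\operatorname{poly}(m)\log(2/\nu)$ questions and power $1/\operatorname{poly}(m)$ at accuracy $\eps$ that has the following property. With probability at least $1-\nu$, an honest subject receives his favorite among all the outcomes that the mechanism can pay.
\end{enumerate}
\end{thmn}

The mechanism in (b) is $(0,\nu)$-incentive compatible in the sense of \cite{EP}.

\begin{proof}
(a) We use the parity distributions, which are the standard hard instance for statistical queries \cite{Kearns}. Let $\chi_S(\omega)=\prod_{i\in S}\omega_i$, and let $\pi$ be uniform on the $2^{m-1}$ beliefs $\alpha_S=2^{-m}(1+\chi_S)$ with $|S|$ odd. For any event $A$,
\[
\alpha_S(A)=2^{-m}|A|+\widehat{\one_A}(S),\qquad\text{where }\widehat{\one_A}(S)=2^{-m}\sum_{\omega\in A}\chi_S(\omega).
\]
By Parseval's identity, $\sum_{S\ne\emptyset}\widehat{\one_A}(S)^2\le1/4$. So the variance of $\alpha_S(A)$ under $\pi$ is at most $2^{-m}$, and $\dis(\pi)\le2^{-m/2}$.

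Next take distinct odd sets $S$ and $T$, named so that $T\not\subseteq S$. Then $\widehat{\one_{A_S}}(T)=0$. Write $|S|=2j+1$, and pair the states that differ only in one fixed district of $S$. A pair contributes to $\widehat{\one_{A_S}}(S)$ only when the other $2j$ districts of $S$ are tied, and all these contributions have the same sign. Hence
\[
d_F(\alpha_S,\alpha_T)\ge|\widehat{\one_{A_S}}(S)|=\frac12\binom{2j}j4^{-j}\ge\frac1{\sqrt{8m}}>2\eps ,
\]
where we used $\binom{2j}j4^{-j}\ge1/(2\sqrt j)$ for $j\ge1$. So $\pi$ is $2\eps$-spread and $\sd(2\eps)\ge2^{m/2}$. Theorem~\ref{thm:beliefs}(a) gives the bound.

(b) Take the $(\eps,g)$-menu and the accuracy $\eta$ from the proof of Theorem~\ref{thm:beliefs}(b). As $L=O(m)$, both $1/g$ and $1/\eta$ are polynomial in $m$. Put $\nu'=\min\{\nu,g/18\}$.

Draw $K=\lceil2\eta^{-2}\ln(2|F|/\nu')\rceil$ samples by the method of Section~\ref{sec:example}, with $t$ uniform on $\{1/J,2/J,\dots,1\}$ and $J=\lceil2n/\eta\rceil$. This takes $mK$ questions. For an honest subject, the grid changes the probability of any event by at most $n/J\le\eta/2$. By Hoeffding's inequality, the empirical distribution is then within $d_F$-distance $\eta$ of $\alpha$ with probability at least $1-\nu'$.

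There are at most $2^{mK}$ empirical distributions. Fix the bonuses by applying Lemma~\ref{lem:bonus} to their vectors of estimates, and finish as in Proposition~\ref{prop:reduce}. There are at most $2mK+1$ questions in all. Whenever the estimate is accurate, an honest subject receives his favorite item. A $(g/18)$-optimal strategy thus falls short of the favorite by at most $g/18+\nu'\le g/9$ in expectation. As before, it ends at an inaccurately labeled item with probability at most $1/3$.
\end{proof}

The empirical distributions of $O(m^2)$ samples form an $\eps$-cover under $d_F$, so the logarithm of the covering number is $O(m^3)$. With polynomial stakes, truthful learning therefore cannot always be polynomial in that logarithm, even when learning from an honest subject is.

\section{Concluding remarks}

Our results give an experimenter a simple test. If she has a deterministic design that estimates an honest subject's utilities, then a fixed menu and a short final tournament make it truthful at about twice the length. If every short design depends on random sampling, she must pay in questions or in stakes, or accept that the subject will occasionally want to lie. The two relaxations of incentive compatibility in \cite{EP} thus behave very differently. A small gain from lying leaves our lower bounds intact, whereas a small probability of failure can remove them.

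Several questions remain. Our characterizations are tight only up to polynomials, and the upper bounds use a polynomially finer accuracy than the lower bounds. We do not know whether this change of scale is necessary. For an arbitrary error measure $d$, Theorem~\ref{thm:main} bounds the complexity below through $D_d$ and above through $D_\rho$, and these need not be close. The upper bounds assume that lotteries can be offered and that answers are free of noise. Finally, we have counted questions and stakes but not Alice's computation, which may be exponential.

\begin{thebibliography}{99}\small

\bibitem{ACH18} Y.~Azrieli, C.~P. Chambers, and P.~J. Healy. Incentives in experiments: A theoretical analysis. \emph{Journal of Political Economy}, 126:1472--1503, 2018.

\bibitem{ACH21} Y.~Azrieli, C.~P. Chambers, and P.~J. Healy. Constrained preference elicitation. \emph{Theoretical Economics}, 16:507--538, 2021.

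\bibitem{Dasgupta} S.~Dasgupta. Coarse sample complexity bounds for active learning. In \emph{NIPS}, 2005.

\bibitem{DobRon} S.~Dobzinski and S.~Ron. The communication complexity of payment computation. In \emph{STOC}, 2021.

\bibitem{DR} S.~Dughmi and T.~Roughgarden. Black-box randomized reductions in algorithmic mechanism design. \emph{SIAM Journal on Computing}, 43:312--336, 2014.

\bibitem{EP} F.~Echenique and S.~Prasad. Incentive compatible active learning. In \emph{ITCS}, 2020. arXiv:1911.05171.

\bibitem{FS} R.~Fadel and I.~Segal. The communication cost of selfishness. \emph{Journal of Economic Theory}, 144:1895--1920, 2009.

\bibitem{Feldman} V.~Feldman. A general characterization of the statistical query complexity. In \emph{COLT}, 2017. arXiv:1608.02198.

\bibitem{Hanson} R.~Hanson. Logarithmic market scoring rules for modular combinatorial information aggregation. \emph{Journal of Prediction Markets}, 1:3--15, 2007.

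\bibitem{Harrison} G.~W. Harrison. Theory and misbehavior of first-price auctions. \emph{American Economic Review}, 79:749--762, 1989.

\bibitem{Prince} C.~Johnson, A.~Baillon, H.~Bleichrodt, Z.~Li, D.~van Dolder, and P.~P. Wakker. Prince: An improved method for measuring incentivized preferences. \emph{Journal of Risk and Uncertainty}, 62:1--28, 2021.

\bibitem{KL} S.~Kakade and J.~Langford. Approximately optimal approximate reinforcement learning. In \emph{ICML}, 2002.

\bibitem{KLNRS} S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith. What can we learn privately? \emph{SIAM Journal on Computing}, 40:793--826, 2011.

\bibitem{Kearns} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{Journal of the ACM}, 45:983--1006, 1998.

\bibitem{LHSW} Y.~Li, J.~D. Hartline, L.~Shan, and Y.~Wu. Optimization of scoring rules. In \emph{EC}, 2022.

\bibitem{MPVX} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.

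\bibitem{RSTWZ} A.~Rubinstein, R.~R. Saxena, C.~Thomas, S.~M. Weinberg, and J.~Zhao. Exponential communication separations between notions of selfishness. In \emph{STOC}, 2021.

\bibitem{RZ} A.~Rubinstein and J.~Zhao. The randomized communication complexity of randomized auctions. In \emph{STOC}, 2021. arXiv:2104.11275.

\end{thebibliography}

\end{document}
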